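\documentclass{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sy{\mathfrak S}
\newcommand\ot{\otimes}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ord{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\title{On the perfect identifiability of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tensor format is perfect if the parameter count allows a general tensor to have finitely many shortest decompositions into tensors of rank one. Hauenstein, Oeding, Ottaviani and Sommese conjectured that the decomposition is unique only in the formats $(2,m,m)$, $(3,4,5)$ and $(2,2,2,3)$. For tensors of order three, we deduce this conjecture from one dimension condition: the tensors whose decomposition has two colliding terms should form a hypersurface. In a given format, this is a statement about the rank of a single matrix. As an application, we prove the conjecture unconditionally for all formats $a\le b\le c$ such that $b=c$ or $a+b+c-2$ divides $2ab$. In any order, the same condition forces the rank of an identifiable format to be at most the dimension of the Segre variety. We do not prove the condition in all formats, so the full conjecture remains open.
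\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_k$ be complex vector spaces of dimensions $2\le d_1\le\dots\le d_k$, with $k\ge3$. Set $V=V_1\ot\dots\ot V_k$. Let $X\subset\PP(V)$ be the Segre variety and $\hat X\subset V$ its cone. Set
$$
N=\dim V=\prod_p d_p,\qquad n=\dim X=\sum_p(d_p-1).
$$
The format $(d_1,\dots,d_k)$ is \emph{perfect} if $r:=N/(n+1)$ is an integer. All the formats in this paper are assumed to be perfect. The source and the target of
$$
\sigma:\hat X^r\longrightarrow V,\qquad (x_1,\dots,x_r)\longmapsto x_1+\dots+x_r
$$
then have the same dimension. The format is \emph{identifiable} if $\sigma$ induces a birational map $\hat X^r/\Sy_r\to V$. In other words, a general tensor is a sum of $r$ tensors of rank one in exactly one way.

Pencils of square matrices are identifiable, by the normal form of Weierstrass and Kronecker. Hauenstein, Oeding, Ottaviani and Sommese discovered two further identifiable formats and proposed the following.

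\begin{conjecture}[{\cite[Conjecture 1.3]{HOOS}}]\label{conj}
The only identifiable formats are $(2,m,m)$, $(3,4,5)$ and $(2,2,2,3)$.
\end{conjecture}

For symmetric tensors, the corresponding classification was begun by Mella \cite{Me} and completed by Galuppi and Mella \cite{GM}. Products of projective lines embedded in degrees at least three are treated in \cite{MM}. For ordinary tensors, the case $r\le d_k$ is understood (see \cite{BCO} and \cite[Theorem 2.1]{HOOS}). When $r>d_k$, the evidence for Conjecture~\ref{conj} in \cite{HOOS} comes from numerical computations in small formats. The difficulty is that the conjecture concerns the degree of $\sigma$, whereas the usual tools, such as those of \cite{St,AOP}, compute dimensions.

Our aim is to replace the question on the degree by a question on a dimension. For $x\in X$, let $T_x\subset V$ be the affine tangent space. Let $Z\subset V$ be the closure of the set of tensors
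$$
\dot x+x_2+\dots+x_{r-1},\qquad \text{with }\dot x\in \bigcup_{x\in X}T_x\text{ and }x_i\in\hat X .
$$
These tensors are obtained by letting two of the $r$ summands collide. Counting parameters gives $\dim Z\le N-1$. We consider the condition that $Z$ has this expected dimension:
\begin{equation}\tag{T}
\dim Z=N-1.
\end{equation}

\begin{thm}\label{th:three}
An identifiable format of order three which satisfies {\rm(T)} is $(2,m,m)$ or $(3,4,5)$.
\end{thm}

Condition (T) can be certified by computing the rank of one explicit matrix at one point (see Section~\ref{sec:terracini}). We know no format in which $\sigma$ is dominant and (T) fails, but we cannot prove that there is none. We verify (T) in enough cases to obtain the following unconditional result.

\begin{thm}\label{th:uncond}
Let $3\le a\le b\le c$. If $b=c$, or if $a+b+c-2$ divides $2ab$, then the format $(a,b,c)$ is not identifiable.
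\end{thm}

There is no restriction here on the size or on the ratios of the sides. For instance, the theorem applies to $(2m,2m,2m^2-4m+2)$ for every $m\ge3$.

In arbitrary order we do not obtain a classification, but we get the following bound.

\begin{thm}\label{th:bound}
If a format $(d_1,\dots,d_k)$ is identifiable and satisfies {\rm(T)}, then $r\le n+2-d_1$.
\end{thm}

Theorems~\ref{th:three} and \ref{th:bound} rest on a geometric statement about the ramification of $\sigma$. Let $J(x_1,\dots,x_r)$ be the \emph{Terracini determinant}, that is, the determinant of $T_{x_1}\oplus\dots\oplus T_{x_r}\to V$. It is an equation of the Terracini locus (cf.\ \cite{BC}) in $X^r$. For a factor $P$ of $J$, let $\mu_{ij}(P)$ be the order of vanishing of $P$ along the diagonal $\{x_i=x_j\}$.

\begin{thm}\label{th:factor}
Assume that the format is identifiable, that it satisfies {\rm(T)} and that $r\ge3$. Then $J$ has an irreducible factor $P$ such that $\mu_{1r}(P)\ne\mu_{2r}(P)$.
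\end{thm}

Let us describe the method. As in \cite{Me,GM}, the starting point is that identifiability makes the projection $\tau:X\dashrightarrow\PP^n$ from $r-1$ general tangent spaces birational. Under (T), this map blows up each of the $r-1$ points to a hypersurface. These hypersurfaces have proportional classes, and this forces $J$ to have factors which tell the points apart. The comparison of the divisors extracted and contracted by a birational map is classical; see \cite{LS} for a systematic treatment. Now $J$ is symmetric up to sign, so it is divisible by all the permutations of such a factor. But the degree of $J$ is small, and in order three only the formats of Conjecture~\ref{conj} leave enough room.

\section{A consequence of Zariski's main theorem}

For a rational point $y$ of a smooth variety, we denote by $\ord_y$ the valuation given by the order of vanishing at $y$.

\begin{prop}\label{prop:unit}
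Let $Y$ be a smooth, projective, geometrically integral variety over a field $K$ of characteristic zero. Let $\tau:Y\dashrightarrow\PP^n_K$ be a birational map, defined and \'etale on a nonempty open subset $Y^\circ$. Let $y_1\neq y_2$ be $K$-points of $Y\setminus Y^\circ$. Assume that, for $i=1,2$, the exceptional divisor of the blow-up of $y_i$ is mapped by $\tau$ onto a hypersurface.

Then there is an invertible regular function $g$ on $Y^\circ$ such that
$$\ord_{y_1}g>0>\ord_{y_2}g.$$
\end{prop}

\begin{proof}
Identify $K(Y)$ with $K(\PP^n)$ by means of $\tau$. By assumption, the center of $\ord_{y_i}$ on $\PP^n_K$ is an irreducible hypersurface $\{F_i=0\}$. Its local ring is a discrete valuation ring of $K(Y)$, dominated by the ring of $\ord_{y_i}$. So the two rings coincide, and $\ord_{y_i}$ is the order of vanishing along $\{F_i=0\}$. In particular, the two hypersurfaces are distinct.

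By Zariski's main theorem, $\tau$ is an isomorphism from $Y^\circ$ onto an open subset of $\PP^n_K$. This open subset does not meet $\{F_i=0\}$. Indeed, it would otherwise contain the generic point of this hypersurface, and the center $y_i$ of $\ord_{y_i}$ on $Y$ would lie in $Y^\circ$. Hence $g=F_1^{\deg F_2}/F_2^{\deg F_1}$ has the required properties.
\end{proof}

\section{The Terracini determinant}\label{sec:terracini}

From now on, set $h=r-1$. We write $x_i=v_{1,i}\ot\dots\ot v_{k,i}$, and we view sections of line bundles on $X^r$ as multihomogeneous polynomials in the vectors $v_{p,i}\in V_p$.

\begin{lemma}\label{lem:J}
Assume that $\sigma$ is dominant. Then $J\neq0$, and
\begin{equation}\label{eq:deg}
\deg_{v_{p,i}}J=n+1-d_p .
\end{equation}
Every irreducible factor of $J$ is multihomogeneous and invariant under $\prod_p\SL(V_p)$. The group $\Sy_r$ permutes these factors, up to scalars.
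\end{lemma}

\begin{proof}
The image of the differential of $\sigma$ is $\sum_iT_{x_i}$, so $J\ne0$. The spaces $T_x$ form a vector bundle on $X$, which is an extension of $TX\ot\mathcal O(-1)$ by $\mathcal O(-1)$. The dual of its determinant is $\omega_X\ot\mathcal O(n+1)$, which gives \eqref{eq:deg}.

The divisor of $J$ is stable under $\Sy_r$ and under $\prod_p\SL(V_p)$. The latter group is connected and has no nontrivial character, so it fixes each irreducible factor.
\end{proof}

We now express (T) in linear terms. Let $z\mapsto x(z)\in\hat X$, for $z\in\CC^n$, be a lift of a standard affine chart of $X$, with $x(0)=x_1$. An element of $T_{x(z)}$ can be written as $\lambda x(z)+Dx_z(\xi)$. Differentiating with respect to all the parameters and using generic smoothness, we get
\begin{equation}\label{eq:dimZ}
\dim Z=\dim\bigl(M+D^2x_0(\xi,\CC^n)\bigr),\qquad\text{where } M:=T_{x_1}+\dots+T_{x_h},
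\end{equation}
for general $x_1,\dots,x_h$ and general $\xi\in\CC^n$.

If $\sigma$ is dominant, then $\dim V/M=n+1$. The linear projection
$$
\tau:X\dashrightarrow\PP(V/M)=\PP^n
$$
is called the \emph{tangential projection}.

\begin{lemma}\label{lem:E}
Assume that $\sigma$ is dominant and that {\rm(T)} holds. For general $x_1,\dots,x_h$ and for each $i\le h$, the exceptional divisor of the blow-up of $x_i$ is mapped by $\tau$ onto a hypersurface.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Modulo $M$, we have
$$
x(z)=\tfrac12D^2x_0(z,z)+\text{terms of order at least three}.
$$
By \eqref{eq:dimZ} and (T), the quadratic map $\CC^n\to V/M$, $z\mapsto D^2x_0(z,z)$, has injective differential at a general point. Its image is therefore a cone of dimension $n$. The restriction of $\tau$ to the exceptional divisor is the projectivization of this map.
\end{proof}

\section{Proof of Theorems~\ref{th:factor} and \ref{th:bound}}

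We use the following result of Ciliberto and Russo \cite[Corollary 4.5]{CR}. Let $X\subset\PP^{r(n+1)-1}$ be an irreducible nondegenerate variety of dimension $n$. If a general point lies on a unique $(r-1)$-plane spanned by $r$ points of $X$, then the projection $X\dashrightarrow\PP^n$ from the tangent spaces at $r-1$ general points is birational.

\begin{proof}[Proof of Theorem~\ref{th:factor}]
Let $K$ be the field of rational functions in the coordinates of the vectors $v_{p,i}$ with $i\le h$. Then $x_1,\dots,x_h$ are $K$-points of $X_K$. The associated tangential projection $\tau:X_K\dashrightarrow\PP^n_K$ is birational, by the result just recalled. Consider $J$ as a polynomial in the last point $x_r$, with coefficients in $K$, and set
$$
X^\circ=\{J\ne0\}\subset X_K .
$$
At a point $x$ of $X^\circ$, the map $T_x\to V/M$ is an isomorphism. So $\tau$ is defined and \'etale on $X^\circ$. The points $x_1$ and $x_2$ do not belong to $X^\circ$. By Lemma~\ref{lem:E} and Proposition~\ref{prop:unit}, there is an invertible function $g$ on $X^\circ$ with $\ord_{x_1}g\ne\ord_{x_2}g$.

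By Gauss's lemma, the irreducible factors of $J$ over $K$ are those irreducible factors over $\CC$ which involve $x_r$. Up to an element of $K^*$, the function $g$ is a product of integral powers of these factors. The order of such a factor $P$ at the $K$-point $x_i$ is $\mu_{ir}(P)$. Hence $\mu_{1r}(P)\ne\mu_{2r}(P)$ for at least one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
We may assume $r\ge3$. Let $P$ be as in Theorem~\ref{th:factor}. It involves a vector $v_{p,r}$ for some $p$. The sequence $(\mu_{1r}(P),\dots,\mu_{hr}(P))$ is not constant, so it has at least $h$ distinct permutations. Applying $\Sy_h$ to $P$, we get at least $h$ nonproportional irreducible factors of $J$, all of which involve $v_{p,r}$. By \eqref{eq:deg}, we have $h\le n+1-d_p\le n+1-d_1$.
\end{proof}

\section{Proof of Theorem~\ref{th:three}}

In this section and the next one, $V=A\ot B\ot C$ has format $(a,b,c)$, with $a\le b\le c$. Thus $n+1=a+b+c-2$, and the definition of $r$ reads
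\begin{equation}\label{eq:ab}
ab=r+\frac{r(a+b-2)}{c}.
\end{equation}

\subsection{First reductions}

\begin{lemma}\label{lem:red}
If $(a,b,c)$ is identifiable, then either it is $(2,b,b)$, or
\begin{equation}\label{eq:red}
a\ge3\qquad\text{and}\qquad h\ge c\ge5 .
\end{equation}
\end{lemma}

\begin{proof}
A general tensor defines a map $C^*\to A\ot B$ of rank $\min(c,ab)$, so $r\ge\min(c,ab)$. Since $r<ab$ by \eqref{eq:ab}, we get $r\ge c$. If $a=2$, then $r=2bc/(b+c)$, and hence $b=c$.

Assume $a\ge3$. If $r=c$, then $c-1$ is the codimension of the Segre variety $\PP(A)\times\PP(B)$. Its degree $D$ is greater than $c$, since it is not a variety of minimal degree. A general tensor then has $\binom Dc>1$ decompositions \cite[Theorem 2.1(3)]{HOOS}. So $r>c$. Finally, none of the formats $(3,3,3)$, $(3,3,4)$, $(3,4,4)$, $(4,4,4)$ is perfect.
\end{proof}

Until the end of this section, we assume that the format is identifiable and satisfies (T) and \eqref{eq:red}. We fix a factor $P$ as in Theorem~\ref{th:factor}. By \eqref{eq:deg}, the degree of $J$ in any one vector is at most
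\begin{equation}\label{eq:budget}
b+c-2\le 2h-2 .
\end{equation}

\subsection{The symmetries of $P$}

\begin{lemma}\label{lem:stab}
After a permutation of the points, $P$ is symmetric or alternating in $x_2,\dots,x_r$, and its orbit under $\Sy_r$ consists of $r$ factors up to scalars. For each $p$, either $P$ involves no vector of $V_p$, or it is linear in each of $v_{p,2},\dots,v_{p,r}$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Sy_r$ be the stabilizer of the line $\CC P$, and let $m$ be its index. Fix $p$ such that
$$
I=\{i:\ P\text{ involves }v_{p,i}\}
$$
is not empty. A nonconstant $\SL(V_p)$-invariant involves at least $d_p$ vectors, so $|I|\ge3$. Among the $m$ factors in the orbit of $P$, exactly $m|I|/r$ involve $v_{p,r}$. Hence, by \eqref{eq:budget},
\begin{equation}\label{eq:index}
m|I|/r\le 2h-2 .
\end{equation}
Since $\Gamma$ stabilizes $I$, we have $m\ge\binom r{|I|}$, and so $\binom h{|I|-1}\le2h-2$. As $\binom h2\ge 2h$, this forces $|I|\ge h$. By \eqref{eq:index} again, $m<2r$.

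Observe that, for $l\ge5$, an intransitive subgroup of $\Sy_l$ of index less than $2l$ is the stabilizer of a point. Indeed, it fixes a point because $\binom l2\ge2l$, and its index in the stabilizer of that point is less than two.

Suppose that $\Gamma$ is transitive. Then $|I|=r$ and $m\le 2h-2$. The stabilizer of $r$ in $\Gamma$ has index $m$ in $\Sy_h$. It is intransitive, because $\mu_{1r}(P)\ne\mu_{2r}(P)$. By the observation, $m=h$. But $\Sy_r$ has no subgroup of index strictly between $2$ and $r$. So $\Gamma$ is intransitive, and it is the stabilizer of a point, which we take to be $1$. This gives the first assertion.

The degree $e$ of $P$ in $v_{p,i}$ is now the same for all $i\ge2$, and it is positive since $|I|\ge3$. Among the factors in the orbit of $P$, at least $h$ have degree $e$ in $v_{p,r}$. By \eqref{eq:budget}, we get $e=1$.
\end{proof}

\subsection{The spaces involved in $P$}

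\begin{lemma}\label{lem:C}
The polynomial $P$ involves a space $V_p$ of dimension $c$.
\end{lemma}

\begin{proof}
Suppose not. Write $x_i=u_i\ot v_i\ot w_i$, and fix $x_1$. By Lemma~\ref{lem:stab}, $P(x_1;\,\cdot\,)$ is an element $f$ of $\Sym^hW^*$ or of $\bigwedge^hW^*$, where $W$ is $A$, $B$ or $A\ot B$. Since $P$ is invariant and multihomogeneous, $f$ is nonzero, and the line $\CC f$ is stable under the stabilizer of $([u_1],[v_1])$ in $\SL(A)\times\SL(B)$. Take bases of $A$ and $B$ whose last vectors are $u_1$ and $v_1$. Then $f$ is a highest weight vector.

Recall that the highest weight line of a Schur module $S_\lambda A^*$ is stable under the stabilizer of $[u_1]$ only if $\lambda_1=\dots=\lambda_{a-1}$. The same holds for $B$.

If $W$ is $A$ or $B$, then $3\le\dim W<c\le h$. So $\bigwedge^hW^*=0$, and the partition $(h)$ does not have the required shape. Hence $W=A\ot B$, and $b<c$. We rewrite \eqref{eq:ab} as
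\begin{equation}\label{eq:j}
(a-1)(b-1)-h=\frac{(r-c)(a+b-2)}{c}>0 ,
\end{equation}
and we use the two Cauchy formulas, which are multiplicity free.

\subsubsection*{The alternating case}
Here $f\in S_\lambda A^*\ot S_{\lambda'}B^*$, where $\lambda$ is a partition of $h$ and $\lambda'$ is its conjugate. We have $\lambda'_{b-1}=\lambda'_1\ge1$, so $\lambda_1\ge b-1$. Since $\lambda_{a-1}=\lambda_1$, we get $h\ge(a-1)(b-1)$. This contradicts \eqref{eq:j}.

\subsubsection*{The symmetric case}
Here $f\in S_\lambda A^*\ot S_\lambda B^*$, with $\lambda_1=\dots=\lambda_{b-1}=:q$. Let $\Delta_l$ denote the leading principal minor of size $l$. As a polynomial on $a\times b$ matrices, and up to a scalar,
$$
f=\Delta_{b-1}^{\,q-\lambda_b}\,\Delta_b^{\lambda_b},
$$
where $\lambda_b=0$ if $a<b$.

Assume first that $\lambda_b>0$, so that $a=b$. Then $f$ depends on the entry $(b,b)$. So its derivative in the direction $u_1\ot v_1$ is nonzero, that is, $\mu_{1i}(P)=0$ for $i\geq2$. Moreover $q\ge2$, because $h\ge c>b$, and $f$ has degree $q$ in the entry $(1,1)$. So its second derivative in the direction of some matrix of rank one is nonzero, that is, $\mu_{ij}(P)=0$ for $i,j\ge2$. This contradicts the choice of $P$.

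Assume now that $\lambda_b=0$, so that $h=q(b-1)$. The invariance of $P$ under $\operatorname{diag}(t,\dots,t,t^{1-b})\in\SL(B)$ shows that $P$ has degree $q$ in $v_1$. The product of the $r$ factors in the orbit of $P$ has therefore degree $h+q$ in $v_r$. By \eqref{eq:deg}, we have $h+q\le a+c-2$, that is, $r-c\le a-1-q$. With \eqref{eq:j}, this gives
$$
(r-c)(b-1)\le(a-1-q)(b-1)=\frac{(r-c)(a+b-2)}{c}\le\frac{2(r-c)(b-1)}{c}.
$$
This is impossible, since $r>c\ge5$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:three}}

By Lemmas~\ref{lem:stab} and \ref{lem:C} and by \eqref{eq:deg}, we have $h\le n+1-c$. Thus
\begin{equation}\label{eq:last}
c+1\le r\le a+b-1 .
\end{equation}
Since $a+b-2<2c$, Equation~\eqref{eq:ab} gives $ab<3(a+b-1)$, that is, $(a-3)(b-3)<6$. So $a\le4$ or $a=b=5$.

The quotient $abc/(a+b+c-2)$ increases with $c$, and $c\ge\max(b,5)$. For $a=b=4$, we get $r\ge80/11>7$. For $a=4$ and $b\ge5$, we get $r\ge2b^2/(b+1)>b+3$. For $a=b=5$, we get $r\ge125/13>9$. Each of these contradicts \eqref{eq:last}.

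Hence $a=3$, and $c$ is $b$ or $b+1$ by \eqref{eq:last}. The format $(3,b,b)$ is not perfect, since $2b+1$ is prime to $b$ and greater than $3$. So $c=b+1$ and $r=3b/2$. By \eqref{eq:last}, we also have $r=b+2$. Thus $b=4$, and the format is $(3,4,5)$. \qed

\section{Proof of Theorem~\ref{th:uncond}}

\subsection{An arithmetic obstruction}

The next statement holds in any order and does not require (T).

\begin{prop}\label{prop:gcd}
If $(d_1,\dots,d_k)$ is identifiable, then $\gcd(d_p,d_{p'})$ divides $r$ for all $p\ne p'$.
\end{prop}

\begin{proof}
Let $q=\gcd(d_p,d_{p'})$, and let $\zeta$ be a primitive $q$-th root of unity. Choose $g_1,g_2\in\GL(V_p)$ and $g'_1,g'_2\in\GL(V_{p'})$, of order dividing $q$, such that
$$g_1g_2=\zeta g_2g_1\qquad\text{and}\qquad g_1'g_2'=\zeta^{-1}g_2'g_1'.$$
The operators $g_1\ot g_1'$ and $g_2\ot g_2'$ commute. They define an action of $F=(\ZZ/q)^2$ on $V$ which preserves $X$.

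The stabilizer in $F$ of a point of $X$ fixes a line in $V_p$. It is therefore isotropic for the commutator pairing on $F$, which is nondegenerate. So its order divides $q$, and the cardinality of every orbit of $F$ in $X$ is a multiple of $q$.

By identifiability, there is an $F$-equivariant rational map $V\dashrightarrow X^r/\Sy_r$. We apply the going-down theorem of Koll\'ar and Szab\'o \cite[Proposition A.2]{RY}: for a finite abelian group, if the source of an equivariant rational map has a smooth fixed point and the target is proper, then the target has a fixed point. Since $0\in V$ is fixed, $X$ carries an $F$-invariant zero-cycle of degree $r$. Hence $q$ divides $r$.
\end{proof}

\subsection{Strategy}\label{sub:strategy}

Let $(a,b,c)$ be as in Theorem~\ref{th:uncond}, and suppose that it is identifiable. Then \eqref{eq:red} holds. The number
$$
S:=\frac{2r}{c}=\frac{2ab}{a+b+c-2}
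$$
is an integer, by assumption or, when $b=c$, by Proposition~\ref{prop:gcd}. Since $r>c$ and $b<a+c-2$, we have $2<S<a$. We are going to prove that (T) holds.

Call \emph{$C$-space} a subspace of the form $u\ot v\ot C$, and define $A$-spaces and $B$-spaces similarly. Two $C$-spaces are \emph{adjacent} if they have the same $u$ or the same $v$. A tangent space is the sum of one space of each type. A tangent vector can be written as
$$
\dot x=u'\ot v\ot w+u\ot v'\ot w+u\ot v\ot w'.
$$
Let $U(\dot x)$ be the image of the differential of this expression with respect to its six vectors. It is the sum of
$$
\langle u\ot v,\ u'\ot v+u\ot v'\rangle\ot C
$$
and of the two analogous spaces. To prove (T), it suffices to find one space $U(\dot x)$ and $r-2$ tangent spaces whose sum has codimension at most one.

We use the method of splitting into blocks, due to Strassen \cite{St} and to Abo, Ottaviani and Peterson \cite{AOP}. Write $C=\bigoplus_lC_l$, and require each of the vectors of $C$ that occur to lie in a prescribed $C_l$, with $w$ and $w'$ in the same one. A sum of spaces of the above kinds is then the direct sum of its intersections with the blocks $A\ot B\ot C_l$. The contributions are as follows.
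\begin{itemize}
\item An $A$-space or a $B$-space lies in a single block. A $C$-space gives a $C$-space in every block.
\item A tangent space gives a tangent space in its own block, and a $C$-space in every other block.
\item The space $U(\dot x)$ gives a space of the same kind in its own block. In every other block, it gives a space which specializes to any pair of adjacent $C$-spaces, by setting $u'=0$ or $v'=0$.
\end{itemize}
A lower bound on the dimension obtained in one block is an open condition on an irreducible space of parameters. So we may treat the blocks separately, with a different choice of vectors for each. We may split $A$ or $B$ in the same way.

\subsection{Blocks of size two}

\begin{lemma}\label{lem:two}
In $A\ot B\ot\CC^2$, there exist
\begin{enumerate}
\item[(i)] $S$ tangent spaces and $r-S$ $C$-spaces, two of them adjacent, which span the whole space;
\item[(ii)] one space $U(\dot x)$, $S-2$ tangent spaces and $r-S$ $C$-spaces, which span a subspace of codimension at most one.
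\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A'\oplus A''$ and $B=B'\oplus B''$, with $\dim A'=\dim B'=S$, and identify $A'\ot B'$ with $\End(A')$. Let $\theta\in\End(A')$ be a cyclic endomorphism, with $S$ distinct eigenvalues in case (i) and with $S-1$ distinct eigenvalues in case (ii). Set
$$
t=\mathrm{id}\ot e_1+\theta\ot e_2 .
$$
The Jordan form of $\theta$ expresses $t$ as a sum of $S$ tensors of rank one in case (i). In case (ii), it expresses $t$ as the sum of a tangent vector and of $S-2$ tensors of rank one. Let $U$ be the sum of the corresponding spaces. It contains $(\mathfrak{gl}(A)\oplus\mathfrak{gl}(B))\cdot t$. It also contains $E\ot\CC^2$ for each spectral projector $E$ of $\theta$.

The space $(\mathfrak{gl}(A')\oplus\mathfrak{gl}(B'))\cdot t$ is the kernel of the surjection
$$
A'\ot B'\ot\CC^2\longrightarrow\End(A')/[\theta,\End(A')],\qquad \varphi_1\ot e_1+\varphi_2\ot e_2\longmapsto\varphi_2-\varphi_1\theta .
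$$
By the trace form, the target is dual to $\CC[\theta]$. So it has dimension $S$, and the spectral projectors are independent in it. Hence $\tilde U:=U+A'\ot B'\ot\CC^2$ equals $U$ in case (i), and $\dim\tilde U/U\le1$ in case (ii). It remains to complete $\tilde U$ to the whole space with $r-S$ $C$-spaces.

Choose bases $(u_i)$ of $A''$ and $(v_j)$ of $B''$, and take all the $C$-spaces $u_i\ot v_j\ot\CC^2$. Modulo these spaces and $\tilde U$, what is left is a quotient of
$$
R=(A'\ot B'')\oplus(A''\ot B').
$$
Here $\theta$ acts on $A'$, its transpose acts on $B'$, and the relations $y\ot e_1+\theta y\ot e_2\in U$, for $y\in R$, are used to eliminate $e_1$. For $y\in A\ot B$, the image of $y\ot\CC^2$ is spanned by $\bar y$ and $\theta\bar y$, where $\bar y$ is the component of $y$ in $R$. The space $R$ is the direct sum of the cyclic $\CC[\theta]$-modules $A'\ot v_j$ and $u_i\ot B'$. Each has dimension $S$ and consists of matrices of rank at most one. By \eqref{eq:ab}, the number of $C$-spaces still available is
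$$
r-S-(a-S)(b-S)=\tfrac12S(a+b-2S)=\tfrac12\dim R .
$$

A cyclic module of even dimension, with generator $g$, is spanned by the pairs $(y,\theta y)$ with $y=g,\theta^2g,\theta^4g,\dots$ This settles the case where $S$ is even.

If $S$ is odd, the number of modules is even, and we group them in pairs $R_1,R_2$. Let $\lambda_1\ne\lambda_2$ be eigenvalues of $\theta$. The submodules $(\theta-\lambda_1)R_1$ and $(\theta-\lambda_2)R_2$ are cyclic of dimension $S-1$, and we span them as before. The quotient of $R_1\oplus R_2$ by their sum is a plane on which $\theta$ has the eigenvalues $\lambda_1,\lambda_2$. It is spanned by $\bar y$ and $\theta\bar y$, where $y$ is
$$u\ot(v_j+v_{j'}),\qquad (u_i+u_{i'})\ot v\qquad\text{or}\qquad(u+u_i)\ot(v+v_j),$$
according to the types of $R_1$ and $R_2$, with $u\in A'$ and $v\in B'$ general.

Finally, $A''$ and $B''$ are nonzero because $S<a$. The space $u_1\ot v_1\ot\CC^2$ is adjacent to a $C$-space chosen for the module $A'\ot v_1$.
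\end{proof}

\subsection{Blocks of size three}

In this subsection, $c$ is odd. Then $s:=r/c=S/2$ is an integer, with $s\ge2$ and $a\ge2s+1$, and
\begin{equation}\label{eq:s}
ab=s(a+b+c-2).
\end{equation}
Moreover $3s\le b$. Indeed, this is equivalent to $b+c\ge2a+2$. It fails only for $(a,a,a)$ and $(a,a,a+1)$, and neither $3a-2$ nor $3a-1$ divides $a^2$ when $a\ge3$.

\begin{lemma}\label{lem:small}
In each of the following formats, general spaces of the indicated kinds span the whole space.
\begin{enumerate}
\item[(i)] $(3,3,3)$: three tangent spaces, and either two $B$-spaces or two $C$-spaces.
\item[(ii)] $(1,3,3)$: three $A$-spaces, and either two $B$-spaces or two $C$-spaces.
\item[(iii)] $(2,3,3)$: three $A$-spaces, one $B$-space and three $C$-spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, consider two $C$-spaces. Take the tangent spaces at the points $e_i\ot e_i\ot e_i$. The quotient has as a basis the six tensors $e_{ijl}=e_i\ot e_j\ot e_l$ with distinct indices. The image of $u\ot v\ot e_l$ is $u^iv^je_{ijl}+u^jv^ie_{jil}$, where the superscripts denote coordinates. For each $l$, two general pairs $(u,v)$ give independent vectors.

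(ii) The two spaces span a subspace of dimension six of the $3\times3$ matrices. Three general matrices of rank one span the quotient.

(iii) Let $H$ be a trilinear form which vanishes on all these spaces. Write the $C$-spaces as $u_j\ot e_j\ot C$. Then $H(u,e_j,w)=\ell_j(u)\varphi_j(w)$, where $\ell_j$ is a nonzero linear form with $\ell_j(u_j)=0$. We normalize the $\ell_j$ so that the only relation between them is $\ell_1+\ell_2+\ell_3=0$. Set $\varphi=(\varphi_1,\varphi_2,\varphi_3):C\to\CC^3$.

The $B$-space $u\ot B\ot w_0$ gives $\varphi(w_0)=0$. An $A$-space $A\ot v\ot w$ forces $\varphi(w)$ to lie on the line spanned by $(1/v^1,1/v^2,1/v^3)$. So the three $A$-spaces give vectors $w_1,w_2,w_3$ whose images lie on three independent lines. Since $w_0$ is a linear combination of $w_1,w_2,w_3$ with nonzero coefficients, we get $\varphi=0$.
\end{proof}

\begin{lemma}\label{lem:three}
In $A\ot B\ot\CC^3$, there exist $3s$ tangent spaces and $r-3s$ $C$-spaces, two of them adjacent, which span the whole space.
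\end{lemma}

\begin{proof}
Split $B$ into $b-3s$ lines and $s$ subspaces of dimension three. Assign $a-s$ $C$-spaces to each line. Assign three tangent spaces and $2a-3s-1$ $C$-spaces to each subspace of dimension three. By \eqref{eq:s}, the total number of $C$-spaces is
$$
(b-3s)(a-s)+s(2a-3s-1)=ab-s(a+b+1)=r-3s .
$$

The block of a line is $A\ot\CC^3$. The $C$-spaces span a subspace of codimension $3s$ in it. The tangent spaces contribute $3s$ general matrices of rank one, which span the quotient.

The other blocks have format $(a,3,3)$. Each contains three tangent spaces, $3s-3$ $B$-spaces and $2a-3s-1$ $C$-spaces. The last two numbers add up to $2a-4$. If $s$ is odd, both are even. We then split $A$ into a subspace of dimension three, which receives the tangent spaces, and $a-3$ lines. We assign two spaces of the same type to each part, and apply Lemma~\ref{lem:small}(i) and (ii). If $s$ is even, both numbers are odd, and $2a-3s-1\ge s+1\ge3$. We first split off a plane of $A$, to which we assign one $B$-space and three $C$-spaces, and apply Lemma~\ref{lem:small}(iii). This is possible since $a\ge5$. The rest of $A$ is treated as before.

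If $b>3s$, two $C$-spaces assigned to the same line of $B$ are adjacent. If $b=3s$, then \eqref{eq:s} gives $2a-3s-1=c-3$, which is even and positive. In this case $s$ is odd, and we may assign a pair of $C$-spaces to a line of $A$. These two are adjacent.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:uncond}}

If $c$ is even, split $C$ into $c/2$ planes. If $c$ is odd, split it into $(c-3)/2\ge1$ planes and one subspace of dimension three. Assign $U(\dot x)$ and $S-2$ tangent spaces to the first plane, $S$ tangent spaces to every other plane, and $3s$ tangent spaces to the subspace of dimension three if there is one. This uses $r-2$ tangent spaces in all.

By Lemma~\ref{lem:two}(ii), the sum has codimension at most one in the first block. By Lemmas~\ref{lem:two}(i) and \ref{lem:three}, it fills every other block. As explained in Subsection~\ref{sub:strategy}, this proves (T).

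Theorem~\ref{th:three} now shows that the format is $(3,4,5)$. But in that format $2r/c=12/5$ is not an integer. This contradiction proves the theorem. \qed

\end{document}
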